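# Rigid modules of small Loewy length over artinian complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture of Dao states that a module without first self-extensions over an artinian complete intersection $R$ is free. Equivalently, every non-zero rigid $R$-module has the same Loewy length as $R$. We do not settle the conjecture, but we prove a quantitative approximation to it. If $R$ contains a field, the Loewy length of a non-zero rigid module tends to infinity with the embedding dimension $n$. If $R$ is standard graded, it is at least $\sqrt{n/8}$, and for equations of a common large degree the predicted value is correct up to a factor $4\log_2(2n)$. The main tool is an inequality of Golod–Shafarevich type for pairs of modules with vanishing $\operatorname{Tor}_1$.

## Introduction

A finitely generated module $M$ over a commutative local ring $(R,\mathfrak m)$ is called *rigid* if $\operatorname{Ext}^1_R(M,M)=0$. Over an artinian complete intersection, self-extensions of even degree are well understood. The module $M$ is free if $\operatorname{Ext}^2_R(M,M)=0$ [ADS93], and the same holds with any positive even degree in place of $2$ [AB00]. For degree one there is the following problem [Dao13, Section 9].

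**Conjecture (Dao).** Every rigid module over an artinian complete intersection is free.

The conjecture is known for ideals, and hence for syzygies of cyclic modules [Lin17]. It is also known for $2$-periodic modules [CCMT24, Prop. 3.2]. It cannot be extended to all artinian Gorenstein rings, since Böhmler and Marczinzik found a non-free module over such a ring with $\operatorname{Ext}^1(M,M)=\operatorname{Ext}^2(M,M)=0$ [BM26, Thm 3.1].

We denote the Loewy length by $\ell\ell$. The conjecture is equivalent to the equality $\ell\ell(M)=\ell\ell(R)$ for all non-zero rigid modules (Lemma 1.1). The aim of this paper is to prove the following lower bounds.

**Theorem.** *Let $R$ be an artinian complete intersection of embedding dimension $n\ge2$ which contains a field. Let $M\neq0$ be a rigid $R$-module, and let $\ell:=\ell\ell(M)$.*

(a) *We have $\ell\ge3$ and $n\le(2\ell-1)(4\ell-2)^{\ell}$.*

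(b) *Assume that $R=k[x_1,\dots,x_n]/(f_1,\dots,f_n)$ for forms $f_j$ of degree at least $d\ge2$. Then*
$$2\ell-1\ \ge\ \frac{n-1}{(2n)^{1/d}-1}\qquad\text{and}\qquad(\dim_kM)^2\ \ge\ \tfrac12\exp\bigl(n\,(2n)^{-1/d}\bigr).$$
*In particular $n\le2(2\ell-1)^2$.*

(c) *If moreover all the $f_j$ have degree exactly $d$, and $d\ge\log_2(2n)$, then*
$$\ell\ell(M)\ \ge\ \frac{\ell\ell(R)}{4\log_2(2n)}.$$

Nothing is assumed on the number of generators or the complexity of $M$, and $M$ is not assumed to be graded. Thus, for each $\ell$, the conjecture holds for all modules of Loewy length at most $\ell$ over all such rings of sufficiently large embedding dimension. The conjecture remains open for modules whose Loewy length exceeds our bounds.

The closest earlier work that we know is that of Huneke, Şega and Vraciu [HSV04]. They treat modules killed by $\mathfrak m^2$ and rings with $\mathfrak m^3=0$, assuming that several Ext or Tor groups vanish. Lower bounds on the Loewy length of modules of finite projective dimension are given in [ABIM10]. We are not aware of an earlier bound which grows with $n$ and uses only the vanishing of $\operatorname{Ext}^1$.

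Our method combines Serre's reduction to the diagonal with the counting argument of Golod and Shafarevich [GS64], in the filtered form due to Vinberg [Vin65]. We regard $M\otimes_kN$ as a module over the polynomial ring generated by the equations of the diagonal. If $\operatorname{Tor}_1^R(M,N)=0$, then all relations of this module come from the equations of $R$. A complete intersection has too few equations for such a module to be short.

In section 1 we collect some background material. In section 2 we describe $\operatorname{Tor}_1$ as a quotient of Koszul homology. In section 3 we prove the main inequality, which holds over any artinian local ring containing a field. In section 4 we treat modules killed by $\mathfrak m^2$. The application to complete intersections is given in section 5.

**Notation.** Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. Throughout,
$$R=k[[x_1,\dots,x_n]]/(f_1,\dots,f_r)$$
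is an artinian ring with maximal ideal $\mathfrak m$, where $n\ge2$ and $f_j\in(x_1,\dots,x_n)^{d_j}$ for integers $d_j\ge2$. By Cohen's structure theorem, every artinian local ring of embedding dimension $n$ containing a field has this form. It is a complete intersection if we can take $r=n$. We call $R$ *graded* if the $f_j$ are forms, where each $x_i$ has degree one. All $R$-modules are finitely generated, and $\ell\ell(M):=\min\{i\mid\mathfrak m^iM=0\}$.

## 1. Background material

In this section we recall some facts on rigid modules and an estimate for binomial coefficients.

### 1.1. Rigid modules

For any $R$-module $M$ we have
$$D\operatorname{Ext}^1_R(M,M)\simeq\operatorname{Tor}_1^R(M,DM)\qquad\text{and}\qquad\ell\ell(DM)=\ell\ell(M).\tag{1.1}$$

**Lemma 1.1.** *Assume that $R$ is Gorenstein. Then all rigid $R$-modules are free if and only if $\ell\ell(M)=\ell\ell(R)$ holds for all non-zero rigid $R$-modules $M$.*

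*Proof.* The last non-zero power of $\mathfrak m$ is the simple socle of $R$. If $\ell\ell(M)=\ell\ell(R)$, then some element of $M$ is not killed by the socle. Hence $R$ embeds in $M$, and the embedding splits since $R$ is selfinjective. Summands of rigid modules are rigid, so the 'if' part follows by induction on the length. The converse is clear. ∎

The next observation is well known (compare [KMV11]).

**Lemma 1.2.** *Assume that $R$ is graded and $k$ is algebraically closed. Then any rigid $R$-module $M$ admits the structure of a graded $R$-module.*

*Proof.* For $\lambda\in k^\times$, let $M_\lambda$ be the module obtained from $M$ by multiplying the action of every $x_i$ by $\lambda$. By Voigt's lemma [Gab75], the orbit of a rigid module in the module variety is open. Hence the subgroup $\{\lambda\mid M_\lambda\simeq M\}$ is open in $k^\times$, and so it is $k^\times$. Thus the algebraic group
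$$G:=\{(g,\lambda)\in \operatorname{GL}(M)\times k^\times\mid gx_ig^{-1}=\lambda x_i\text{ for all }i\}$$
surjects onto $k^\times$, and so does a maximal torus of $G$. We obtain a one-parameter subgroup $\mu\mapsto(g(\mu),\mu^e)$ of $G$ with $e>0$. Its weight spaces give a grading of $M$ in which each $x_i$ has degree $e$. It remains to decompose $M$ according to the residue classes of the weights modulo $e$, and to rescale the degrees on each summand. ∎

### 1.2. A binomial estimate

For $m\ge1$ and $0<t<1$, we put
$$\beta_m(t):=(1-t)^n\sum_{i\ge m}\binom{n+i-1}{i}t^i .$$

**Lemma 1.3.** *We have $\beta_m\bigl(\frac m{n+m-1}\bigr)\ge\frac12$.*

*Proof.* Consider independent trials with probability of success $t$. Then $\beta_m(t)$ is the probability that at least $m$ successes occur before the $n$-th failure. This is the probability of at least $m$ successes in the first $n+m-1$ trials. For $t=m/(n+m-1)$, the mean number of successes in these trials is $m$. If the mean of a binomial distribution is an integer, then it is also a median [JS68]. Thus the assertion follows. ∎

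## 2. The first Tor group and Koszul homology

In this section we express $\operatorname{Tor}_1^R(M,N)$ in terms of a polynomial ring.

Let $R^{\rm e}:=R\otimes_kR$. We write $x_i$ for $x_i\otimes1$, and we put $y_i:=1\otimes x_i-x_i\otimes1$. Then
$$R^{\rm e}=R[[y_1,\dots,y_n]]/(f_1(x+y),\dots,f_r(x+y))\qquad\text{and}\qquad R^{\rm e}/(y)=R .$$
Choose $g_{ij}\in k[[x,y]]$ of order at least $d_j-1$ such that
$$f_j(x+y)-f_j(x)=\sum_{i=1}^ny_i\,g_{ij}(x,y).$$

Let $M$ and $N$ be $R$-modules. We consider the $R^{\rm e}$-module $L:=M\otimes_kN$ and its quotient
$$T:=L/(y)L=M\otimes_RN.$$
For $u\in L$, the tuple $(g_{ij}u)_{i}\in L^n$ is a cycle in the Koszul complex of $y_1,\dots,y_n$ on $L$. Taking its class defines an $R^{\rm e}$-linear map $L\to H_1(y;L)$. Since Koszul homology is killed by $(y)$, we obtain maps
$$z_j:T\to H_1(y;L)\qquad(1\le j\le r).$$

**Proposition 2.1.** *We have an exact sequence*
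$$T^{r}\xrightarrow{(z_1,\dots,z_r)}H_1(y;L)\longrightarrow\operatorname{Tor}_1^R(M,N)\longrightarrow0 .$$

*Proof.* We first determine the syzygies of $y_1,\dots,y_n$ over $R^{\rm e}$. A syzygy lifts to an equality
$$\sum_iy_ia_i=\sum_jb_jf_j(x+y)=\sum_{i,j}y_ib_jg_{ij}\quad\text{in }R[[y]].$$
Since $y$ is a regular sequence in $R[[y]]$, the tuple $(a_i-\sum_jb_jg_{ij})_i$ is a combination of Koszul syzygies. Hence a free resolution of the $R^{\rm e}$-module $R$ begins with
$$(R^{\rm e})^{\binom n2}\oplus(R^{\rm e})^r\longrightarrow(R^{\rm e})^n\xrightarrow{\ y\ }R^{\rm e},$$
where the left map is given by the Koszul differential and the matrix $(g_{ij})$. Now we apply $-\otimes_{R^{\rm e}}L$ and use the isomorphism $\operatorname{Tor}^{R^{\rm e}}_1(R,M\otimes_kN)\simeq\operatorname{Tor}^R_1(M,N)$ [CE56, IX.4]. ∎

## 3. The main inequality

### 3.1. Setup and main result

Let $M$ and $N$ be non-zero $R$-modules. We keep the notation $L$ and $T$ of section 2, and we put
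$$m:=\ell\ell(M)+\ell\ell(N)-1 .$$
We fix a number $\kappa\in(0,1]$ in one of the following two ways.

(A1) $\kappa=1/a$ for an integer $a\ge\ell\ell(T)$.

(A2) $\kappa=1$, provided that $R$, $M$ and $N$ are graded.

In both cases we define
$$e_j:=1+\kappa(d_j-1)\qquad\text{and}\qquad\sigma(t):=\sum_{j=1}^rt^{e_j}.$$

**Theorem 3.1.** *Assume that $\operatorname{Tor}_1^R(M,N)=0$. Then the following hold for any $0<t<1$.*

(a) *We have $\sigma(t)\ge\beta_m(t)$. In particular $\sigma\bigl(\frac m{n+m-1}\bigr)\ge\frac12$.*

(b) *We have $\dim_kM\cdot\dim_kN\ge\dfrac{1-\sigma(t)}{(1-t)^n}$.*

The proof is given in the next two subsections. In 3.2 we present $L$ over a polynomial ring and bound the orders of the relations. In 3.3 we count monomials.

### 3.2. A weighted presentation

Let $P:=k[y_1,\dots,y_n]$. We choose a $k$-basis $\mathcal B$ of $T$ and a weight $v(h)\in\mathbb R$ for each $h\in\mathcal B$ as follows.

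In case (A1), we choose $\mathcal B$ such that each $\mathfrak m^iT$ is spanned by a subset of $\mathcal B$. We put $v(h):=i/a$ if $h\in\mathfrak m^iT\setminus\mathfrak m^{i+1}T$. Then $0\le v(h)\le1-\kappa$.

In case (A2), we choose a homogeneous basis and put $v(h):=\deg h$.

Let $F$ be the free $P$-module with basis $\mathcal B$. Lifting each $h$ to $L$, homogeneously in case (A2), we obtain a $P$-linear map $\pi:F\to L$. It induces an isomorphism $F/(y)F\simeq T$. Since the $y_i$ act nilpotently on $L$, the map $\pi$ is surjective. Its kernel $K$ is contained in $(y)F$.

We give the monomial $y^\alpha h$ the weight $|\alpha|+v(h)$. We denote by $F_{\ge w}$ (respectively, $F_{>w}$) the span of the monomials of weight at least (respectively, greater than) $w$. These are $P$-submodules of finite codimension.

**Lemma 3.2.** (a) *We have $(y)^mF\subset K$.*

(b) *For each $i$, there exists $X_i\in\operatorname{End}_P(F)$ such that $\pi X_i=x_i\pi$ and $X_i(F_{\ge w})\subset F_{\ge w+\kappa}$ for all $w$.*

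*Proof.* (a) A monomial of degree $m$ in the $y_i$ is a combination of elements $x^\alpha\otimes x^\gamma$ with $|\alpha|+|\gamma|=m$. Then $|\alpha|\ge\ell\ell(M)$ or $|\gamma|\ge\ell\ell(N)$, so each of these elements kills $L$.

(b) Multiplication by $x_i$ on $L$ is $P$-linear, so it lifts to an endomorphism $X_i$ of $F$. In case (A2) we take a lift which is homogeneous of degree one.

In case (A1) we take any lift. Modulo $(y)F$, the element $X_ih$ is equal to $x_ih\in T$, which is a combination of basis elements of weight at least $v(h)+\kappa$. All monomials in $(y)F$ have weight at least $1\ge v(h)+\kappa$. Thus $X_ih\in F_{\ge v(h)+\kappa}$, and the assertion follows by $P$-linearity. ∎

The operators $X_i$ need not commute with each other. The following is the key step.

**Lemma 3.3.** *Assume that $\operatorname{Tor}_1^R(M,N)=0$. Then there exist elements*
$$\theta_{j,h}\in K\cap F_{\ge v(h)+e_j}\qquad(1\le j\le r,\ h\in\mathcal B)$$
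*such that the $P$-submodule $\Theta$ which they generate satisfies $K\subset\Theta+F_{>w}$ for any $w$.*

*Proof.* Since $x$ and $y$ act nilpotently on $L$, we may truncate each $g_{ij}$ to a polynomial without changing its action on $L$. Let $G_{ij}\in\operatorname{End}_P(F)$ be obtained from this polynomial by substituting $X_1,\dots,X_n$ for $x_1,\dots,x_n$, with the factors of each monomial in any fixed order. Then $\pi G_{ij}=g_{ij}\pi$. We define
$$\theta_{j,h}:=\sum_iy_i\,G_{ij}(h).$$
This element belongs to $K$, since $\sum_iy_ig_{ij}$ kills $L$. Each monomial of $g_{ij}$ has at least $d_j-1$ factors. Each factor raises weights by at least $\kappa$, by Lemma 3.2(b) and since $\kappa\le1$. Hence $\theta_{j,h}\in F_{\ge v(h)+e_j}$.

We have $H_1(y;F)=0$ and $K\subset(y)F$. Hence the connecting map of the sequence $0\to K\to F\to L\to0$ is an isomorphism
$$H_1(y;L)\xrightarrow{\ \sim\ }K/(y)K.$$
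It sends $z_j(h)$ to the class of $\theta_{j,h}$. By Proposition 2.1, the elements $z_j(h)$ span $H_1(y;L)$. Thus $K=\Theta+(y)K$, and inductively $K=\Theta+(y)^qK$ for any $q\geq1$. For large $q$ we have $(y)^qK\subset F_{>w}$. ∎

### 3.3. Proof of Theorem 3.1

For $w\in\mathbb R$, we consider the following numbers.

- $p(w)$ is the number of monomials $y^\alpha h$ of weight at most $w$.
- $p_m(w)$ is the number of those which also satisfy $|\alpha|\ge m$.
- $q(w)$ is the number of triples $(\alpha,j,h)$ with $|\alpha|+v(h)+e_j\le w$.

Let $\overline K$ be the image of $K$ in $F/F_{>w}$. By Lemma 3.3, it is spanned by the elements $y^\alpha\theta_{j,h}$, and at most $q(w)$ of these are non-zero in $F/F_{>w}$. Using Lemma 3.2(a), we get
$$p_m(w)\le\dim_k\overline K\le q(w).\tag{3.1}$$
Let $v_0:=\min_hv(h)$, which is defined since $T\ne0$. The space $F/(K+F_{>w})$ is a quotient of $L$, and it is zero for $w<v_0$. Hence
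$$p(w)-q(w)\le\begin{cases}\dim_kL&\text{if }w\ge v_0,\\0&\text{if }w<v_0.\end{cases}\tag{3.2}$$

For any $v\in\mathbb R$ we have $t^v=\log(1/t)\int_v^\infty t^w\,dw$. Put $H(t):=\sum_{h\in\mathcal B}t^{v(h)}$. Then the integrals of $p$, $p_m$ and $q$ against $\log(1/t)\,t^w\,dw$ are, respectively,
$$\frac{H(t)}{(1-t)^n},\qquad\frac{H(t)\,\beta_m(t)}{(1-t)^n}\qquad\text{and}\qquad\frac{H(t)\,\sigma(t)}{(1-t)^n}.$$

(a) Integrating (3.1) and dividing by $H(t)/(1-t)^n>0$, we get $\beta_m(t)\le\sigma(t)$. The second assertion follows from Lemma 1.3.

(b) Integrating (3.2), we get
$$\frac{H(t)\,(1-\sigma(t))}{(1-t)^n}\le t^{v_0}\dim_kL\le H(t)\dim_kL .$$
Since $\dim_kL=\dim_kM\cdot\dim_kN$, the assertion follows. ∎

**Example 3.4.** Both Loewy lengths are needed in Theorem 3.1. Let $R=k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, $M=R/(x_1)$ and $N=R/(x_2,\dots,x_n)$. All differentials in the minimal resolution of $M$ are multiplication by $x_1$, so $\operatorname{Tor}^R_1(M,N)=0$. On the other hand, $\ell\ell(N)=2$ for every $n$.

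## 4. Modules killed by the square of the maximal ideal

In this section, which is independent of sections 2 and 3, we treat the shortest modules by a direct count.

**Proposition 4.1.** *Assume that $\mathfrak m^2\ne0$. If $M\ne0$ satisfies $\mathfrak m^2M=0$, then $M$ is not rigid.*

*Proof.* Write $M=U\oplus W$ as a vector space, where $W=\mathfrak mM$. Put $u:=\dim_kU$, $w:=\dim_kW$ and $s:=\dim_k\mathfrak m^2/\mathfrak m^3\ge1$. We give $U$ degree $0$ and $W$ degree $1$. Then $\operatorname{End}_k(M)$ has components of degrees $-1,0,1$, whose dimensions are $uw$, $u^2+w^2$ and $uw$. Each $x_i$ acts with degree one.

We call a tuple $(\xi_i)\in\operatorname{End}_k(M)^n$ a *cocycle* if the operators $x_i+\varepsilon\xi_i$ define an $R$-module structure on $M\otimes_k k[\varepsilon]/(\varepsilon^2)$. The resulting self-extension of $M$ splits if and only if there exists $\psi\in\operatorname{End}_k(M)$ with $\xi_i=[x_i,\psi]$ for all $i$. If the $\xi_i$ are homogeneous of degree $j$, then $\psi$ can be chosen of degree $j-1$. Assume that $M$ is rigid.

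(i) Every tuple of degree one is a cocycle, since any product of two of the operators $x_i+\varepsilon\xi_i$ is zero. As the identity of $M$ gives the zero coboundary, we get
$$nuw\le u^2+w^2-1.$$

(ii) Consider tuples of degree zero. Any product of three of the operators $x_i+\varepsilon\xi_i$ is zero, and any product of two belongs to $\varepsilon\operatorname{Hom}_k(U,W)$. Hence $(\xi_i)$ is a cocycle as soon as the kernel of the multiplication
$$\mathfrak m/\mathfrak m^2\otimes_k\mathfrak m/\mathfrak m^2\to\mathfrak m^2/\mathfrak m^3$$
acts as zero. This imposes at most $(n^2-s)uw$ linear conditions. By (i), the space of cocycles of degree zero has dimension at least
$$n(u^2+w^2)-(n^2-s)uw\ \ge\ n+suw\ >\ uw .$$
The coboundaries of degree zero form a space of dimension at most $uw$, a contradiction. ∎

## 5. Application to complete intersections

In this section we prove the theorem stated in the introduction. Thus $r=n$, and $M\neq0$ is rigid of Loewy length $\ell$. By (1.1) we can apply Theorem 3.1 to $M$ and $N:=DM$, with $m=2\ell-1$.

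(a) We have $\dim_k\mathfrak m^2/\mathfrak m^3\ge\binom{n+1}2-n>0$. Hence $\ell\ge3$ by Proposition 4.1.

Since $\mathfrak m^\ell$ kills $M\otimes_RDM$, we can use (A1) with $a=\ell$ and $d_j=2$. For $t:=m/(n+m-1)$, Theorem 3.1(a) gives $n\,t^{1+1/\ell}\ge\frac12$. Since $nt\le m$, we obtain $t^{1/\ell}\ge1/(2m)$. Therefore
$$n\le m/t\le m(2m)^\ell=(2\ell-1)(4\ell-2)^\ell .$$

(b) Extending scalars to the algebraic closure of $k$ preserves rigidity, dimension and Loewy length. By Lemma 1.2 we may therefore assume that $M$ is graded. We use (A2) with $d_j=d$, so that $\sigma(t)=nt^d$.

Theorem 3.1(a) gives $(n+m-1)/m\le(2n)^{1/d}$, which is the first inequality. Since $d\ge2$ and $n\geq2$, it implies
$$m\ \ge\ \frac{n-1}{\sqrt{2n}-1}\ \ge\ \sqrt{n/2}.$$
Thus $n\le2(2\ell-1)^2$. Applying Theorem 3.1(b) with $t=(2n)^{-1/d}$, we get
$$(\dim_kM)^2\ \ge\ \tfrac12(1-t)^{-n}\ \ge\ \tfrac12\,e^{nt},$$
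which is the second inequality.

(c) Let $\lambda:=\log_2(2n)/d$, so that $0<\lambda\le1$. By convexity, $(2n)^{1/d}-1=2^\lambda-1\le\lambda$. Hence (b) gives
$$2\ell\ >\ \frac{(n-1)d}{\log_2(2n)}.$$
Since $\ell\ell(R)=n(d-1)+1\le2(n-1)d$, the assertion follows. ∎

**Remark 5.1.** Since $R$ is selfinjective, $\operatorname{Ext}^1_R(M,M)$ is unchanged when $M$ is replaced by a syzygy or a cosyzygy. Hence the bounds apply to all syzygies and cosyzygies of a non-free rigid module. For example, if $R$ is graded and $M\ne0$ is killed by $\mathfrak m^\ell$ with $n>2(2\ell-1)^2$, then no syzygy or cosyzygy of $M$ is rigid.
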